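\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\mathfrak{S}}

\begin{document}

\title{Bruhat intervals, right hulls and misplaced letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sj\"ostrand's theorem that the lower Bruhat
interval $[\id,\pi]$ consists of the rook configurations on the right
hull of $\pi$ if and only if $\pi$ avoids 4231, 35142, 42513 and
351624. The four patterns are the four ways of joining one of two left
halves to one of two right halves, and they can be handled together in
both directions. The harder direction becomes an induction on the
number of letters on the wrong side of a cut. The same induction
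applies to affine permutations.
\end{abstract}

\maketitle

\section{Introduction}
The Bruhat order records which Schubert varieties contain which, and
its lower intervals $[\id,\pi]$ are in general hard to describe.
Sometimes, though, membership can be tested one entry at a time: a
permutation lies below $\pi$ exactly when its rooks fit on a certain
board. Enumerating the interval is then a problem in rook theory.

Ding~\cite{ding} studied the intervals that come from Ferrers boards.
In 2002 Gasharov and Reiner~\cite{GR} showed that a Schubert variety is
defined by inclusions precisely when its permutation avoids 4231,
35142, 42513 and 351624, and in 2006 Sj\"ostrand~\cite{sjostrand} proved
that the same patterns decide whether $[\id,\pi]$ comes from a skew
Ferrers board. They appear a third time in the work of Hultman,
Linusson, Shareshian and Sj\"ostrand~\cite{HLSS} on inversion
arrangements, for whose pattern criterion Hultman~\cite{hultman} found
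a short proof resting on Sj\"ostrand's theorem. Woo~\cite{woo} showed
directly that the conditions of Sj\"ostrand and of Gasharov and Reiner
are equivalent.

The simplest earlier proof of Sj\"ostrand's theorem that we know is the
original one. It first shows that the rook configurations on a skew
Ferrers board form an order ideal. Its harder direction then makes
three extremal choices in succession (a minimal square, a maximal
square in an auxiliary set, and a minimal rook) and ends with four
geometric cases taken from~\cite{GR}.

Our aim is to do without these steps. Two observations suffice.
\begin{enumerate}
\item Bruhat order can be tested by counting the letters on the wrong
side of a cut, and moving the cut one step changes this count by one.
An induction on the count replaces the extremal choices.
\item The four patterns are those of the words in the product
\[
\{53,\ 351\}\cdot\{42,\ 624\}.
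\]
The two halves can be found independently of each other, so the four
cases reduce to one alternative and its mirror image.
\end{enumerate}
The only result we quote in the proof is the textbook criterion for
Bruhat order, which the original proof also uses. What we inherit from
earlier work is listed in Remark~\ref{re:credit}.

Section~\ref{sec:cuts} introduces cuts and Section~\ref{sec:results}
states the theorem, which is proved in Section~\ref{sec:proof}.
Section~\ref{sec:affine} carries one direction over to affine
permutations, and Section~\ref{sec:open} poses two questions.

\section{Cuts}\label{sec:cuts}
We write $\sigma\in\fs_n$ as the word $\sigma(1)\dotsm\sigma(n)$. It
\emph{avoids} a pattern if none of its subsequences is in the same
relative order as the pattern.

A \emph{cut} is a pair $c=(i,j)$ of integers with $0\le i,j\le n$. The
first $i$ letters of $\sigma$ form its \emph{left part} and the others
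its \emph{right part}. A letter is \emph{low} if it is at most $j$ and
\emph{high} otherwise. The \emph{misplaced} letters of $\sigma$ are the
high letters in the left part and the low letters in the right part.
Let $h_\sigma(c)$ and $l_\sigma(c)$ be the numbers of these two kinds,
and put
\[
d_\sigma(c)=h_\sigma(c)+l_\sigma(c).
\]
Both $i-h_\sigma(c)$ and $j-l_\sigma(c)$ count the low letters in the
left part. Hence $h_\sigma(c)-l_\sigma(c)=i-j$, and for any two
permutations
\begin{equation}\label{eq:same}
h_\rho(c)\le h_\pi(c)\iff l_\rho(c)\le l_\pi(c)\iff d_\rho(c)\le d_\pi(c).
\end{equation}

The usual criterion for Bruhat order \cite[Th.~2.1.5]{BB} says that
$\rho\le\pi$ if and only if $h_\rho(c)\le h_\pi(c)$ for all $c$.
By~\eqref{eq:same} we may state it as follows.
\begin{theo}\label{th:bruhat}
We have $\rho\le\pi$ if and only if $d_\rho(c)\le d_\pi(c)$ for every
cut $c$.
\end{theo}

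A \emph{step} replaces $(i,j)$ by $(i-1,j)$, $(i+1,j)$, $(i,j-1)$ or
$(i,j+1)$. It turns exactly one letter of $\sigma$ from misplaced to
not misplaced or conversely, namely
\[
\sigma(i),\qquad\sigma(i+1),\qquad j\qquad\text{or}\qquad j+1,
\]
respectively. Thus every step changes $d_\sigma$ by exactly one.

\section{Results}\label{sec:results}
Identify $\sigma\in\fs_n$ with the rook configuration
$\{(k,\sigma(k))\}$ on an $n\times n$ board, where $k$ is the row
index. For a set $A$ of squares, $\fs(A)$ is the set of permutations
contained in $A$.

In a \emph{right-aligned skew Ferrers board} the $k$th row is an
interval $[p_k,q_k]$, and both $p_k$ and $q_k$ increase weakly with
$k$. The \emph{right hull} $H_R(\pi)$ is the smallest such board that
contains $\pi$. Containing $\pi$ forces $p_k\le\min_{t\ge k}\pi(t)$ and
$q_k\ge\max_{t\le k}\pi(t)$, and these two bounds themselves increase
weakly. So $\rho\in\fs(H_R(\pi))$ means that
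\begin{equation}\label{eq:hull}
\min_{t\ge k}\pi(t)\ \le\ \rho(k)\ \le\ \max_{t\le k}\pi(t)
\qquad\text{for all $k$.}
\end{equation}

\begin{theo}[Sj\"ostrand \cite{sjostrand}]\label{th:main}
For $\pi\in\fs_n$, the equality $\fs(H_R(\pi))=[\id,\pi]$ holds if and
only if $\pi$ avoids 4231, 35142, 42513 and 351624.
\end{theo}

The consequence for two-sided intervals is drawn as
in~\cite{sjostrand}. Let $u^\updownarrow$ be the word $u$ read
backwards, and let the \emph{left hull} $H_L(u)$ be
$H_R(u^\updownarrow)$ turned upside down.

\begin{coro}[Sj\"ostrand]
If $w$ and $u^\updownarrow$ avoid the four patterns, then
$[u,w]=\fs(H_R(w)\cap H_L(u))$. Hence the Poincar\'e polynomial of
$[u,w]$ counts the configurations of $n$ rooks on this board by their
inversions.
\end{coro}
\begin{proof}
Reading words backwards reverses the Bruhat order. By the theorem,
$v\ge u$ is therefore equivalent to
$v^\updownarrow\in\fs(H_R(u^\updownarrow))$, that is, to
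$v\in\fs(H_L(u))$, while $v\le w$ is equivalent to $v\in\fs(H_R(w))$.
\end{proof}

\section{Hulls and misplaced letters}\label{sec:proof}
Fix $\pi$, and call a cut $c$ \emph{one-sided} if $h_\pi(c)=0$ or
$l_\pi(c)=0$.

\begin{prop}\label{pr:hull}
We have $\rho\in\fs(H_R(\pi))$ if and only if $d_\rho(c)\le d_\pi(c)$
for every one-sided cut $c$. In particular,
$[\id,\pi]\subseteq\fs(H_R(\pi))$.
\end{prop}
\begin{proof}
The upper bounds in~\eqref{eq:hull} say that whenever the first $i$
letters of $\pi$ are at most $j$, so are those of $\rho$. In other
words, $h_\pi(c)=0$ implies $h_\rho(c)=0$. Likewise the lower bounds
say that $l_\pi(c)=0$ implies $l_\rho(c)=0$. Now use~\eqref{eq:same}
and Theorem~\ref{th:bruhat}.
\end{proof}

Next we factor the patterns. Let $a_1<a_2<\dotsb<a_6$ stand for
letters, of which $a_1$ and $a_6$ may go unused. An occurrence of one
of the four patterns is the same thing as a subsequence $LR$ from the
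following table.
\begin{equation}\label{eq:table}
\begin{array}{l|cc}
 & R=a_4a_2 & R=a_6a_2a_4\\ \hline
L=a_5a_3 & 4231 & 42513\\
L=a_3a_5a_1 & 35142 & 351624
\end{array}
\end{equation}

\begin{lemma}\label{lm:step}
Suppose that $\pi$ avoids the four patterns and that $c=(i,j)$ is not
one-sided. Then some step from $c$ decreases $d_\pi$.
\end{lemma}
\begin{proof}
Take any high letter $a_5$ in the left part of $\pi$ and any low letter
$a_2$ in the right part. Their existence gives $0<i,j<n$, so all four
steps are available. Suppose that none decreases $d_\pi$. Then none of
$\pi(i)$, $j$, $\pi(i+1)$, $j+1$ is misplaced: the first two are low
letters of the left part, and the last two are high letters of the
right part.

If some low letter $a_3>a_2$ follows $a_5$ in the left part, that part
contains $a_5a_3$. Otherwise $j$, which exceeds $a_2$, must precede
$a_5$, and $\pi(i)$, which follows $a_5$, must be less than $a_2$. Then
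the left part contains $a_3a_5a_1$ with $a_3=j$ and $a_1=\pi(i)$.

Symmetrically, either the right part contains $a_4a_2$ for some high
letter $a_4<a_5$, or it contains $a_6a_2a_4$ with $a_6=\pi(i+1)>a_5$
and $a_4=j+1<a_5$.

Since $a_3\le j<a_4$, the letters are ordered as their indices. So
$\pi$ has a subsequence $LR$ from~\eqref{eq:table}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Only if.} Suppose that $\pi$ has a subsequence $LR$
from~\eqref{eq:table}. Form $\rho$ from $\pi$ by rewriting $L$ and $R$,
in the positions they occupy, according to the rules
\[
\begin{aligned}
a_5a_3&\mapsto a_5a_4, &\qquad a_4a_2&\mapsto a_3a_2,\\
a_3a_5a_1&\mapsto a_1a_5a_4, &\qquad a_6a_2a_4&\mapsto a_3a_2a_6.
\end{aligned}
\]
Thus $L$ gives up $a_3$ and receives $a_4$. At the cut where $i$ is the
last position of $L$ and $j=a_3$ we get $h_\rho=h_\pi+1$, so
$\rho\not\le\pi$.

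Still, $\rho$ satisfies~\eqref{eq:hull}, which needs checking only for
the letters that move. The letters $a_3$ and $a_4$ land between $a_5$
and $a_2$, which stay where they are. The letter $a_1$ moves left to
the position of a larger letter, and $a_6$ moves right to the position
of a smaller one. Each of them therefore has, in $\pi$, a letter at
least as large weakly to the left of its new position and a letter at
most as large weakly to the right.

\emph{If.} Suppose that $\pi$ avoids the patterns, and let
$\rho\in\fs(H_R(\pi))$. We prove $d_\rho(c)\le d_\pi(c)$ by induction
on $d_\pi(c)$. For one-sided cuts, which include those with
$d_\pi(c)=0$, this is Proposition~\ref{pr:hull}. From any other cut
$c$, Lemma~\ref{lm:step} gives a step to a cut $c'$ with
$d_\pi(c')=d_\pi(c)-1$, and then
\[
d_\rho(c)\ \le\ d_\rho(c')+1\ \le\ d_\pi(c')+1\ =\ d_\pi(c).
\]
Hence $\rho\le\pi$. The opposite inclusion is part of
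Proposition~\ref{pr:hull}.
\end{proof}

\begin{remark}\label{re:credit}
The function $d_\sigma$ is the height function of $\sigma$ as an
alternating sign matrix~\cite{EKLP}. The local minima of $d_\pi$ are,
up to conventions, Fulton's essential set~\cite{fulton}, and the idea
of looking for a pattern at such a place is due to Gasharov and
Reiner~\cite[Th.~4.2]{GR}. Lemma~\ref{lm:step} is our version of that
part of their argument. The four rewriting rules produce the same
permutations $\rho$ that Sj\"ostrand lists pattern by pattern.
Proposition~\ref{pr:hull} is close to Woo's comparison of the hull
condition with being defined by inclusions~\cite{woo}, and its last
assertion is derived from the Bruhat criterion in~\cite{hultman} as
well. Our contribution is the induction on $d_\pi$ and the use of the
factorisation~\eqref{eq:table}, with arbitrary $a_2$ and $a_5$.
\end{remark}

\section{Affine permutations}\label{sec:affine}
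The induction does not need a finite board. An \emph{affine
permutation} is a bijection $\sigma\colon\mathbb Z\to\mathbb Z$ with
$\sigma(k+n)=\sigma(k)+n$ and $\sum_{k=1}^n(\sigma(k)-k)=0$. We read it
as a doubly infinite word.

\begin{prop}
If an affine permutation $\pi$ avoids the four patterns, then
$[\id,\pi]$ is the set of affine permutations $\rho$
satisfying~\eqref{eq:hull}.
\end{prop}
\begin{proof}
Let cuts range over $\mathbb Z^2$. The counts $h_\sigma$ and $l_\sigma$
are finite because $\sigma(k)-k$ is bounded. No step changes
$h_\sigma-l_\sigma-(i-j)$, and by periodicity its sum over the cuts
$(1,1),\dotsc,(n,n)$ is $\sum_{k=1}^n(\sigma(k)-k)=0$. So it vanishes,
and \eqref{eq:same} holds. The criterion that $\rho\le\pi$ if and only
if $h_\rho\le h_\pi$ everywhere is valid for affine permutations too
\cite[Th.~8.3.7]{BB}. The proofs of Proposition~\ref{pr:hull},
Lemma~\ref{lm:step} and the ``if'' direction now apply unchanged.
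\end{proof}

The converse fails. Take $n=2$, $\pi(1)=5$ and $\pi(2)=-2$. The
subsequence $5,7,0,9,2,6$ has the pattern 351624. But $\pi$ has length
four in the infinite dihedral group, so $[\id,\pi]$ has eight elements,
and~\eqref{eq:hull} admits no more, since $\rho$ is determined by
$\rho(1)\in[-2,5]$.

\section{Open problems}\label{sec:open}
\begin{itemize}
\item For exactly which affine permutations $\pi$ does~\eqref{eq:hull}
describe $[\id,\pi]$?
\item Woo's pattern criterion for the hyperoctahedral groups~\cite{woo}
relies on a computer calculation. Can a factorisation
like~\eqref{eq:table} take its place?
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter Groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{ding}
K.~Ding,
Rook placements and cellular decomposition of partition varieties,
\emph{Discrete Math.} 170 (1997), 107--151.

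\bibitem{EKLP}
N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp,
Alternating-sign matrices and domino tilings (Part I),
\emph{J. Algebraic Combin.} 1 (1992), 111--132.

\bibitem{fulton}
W.~Fulton,
Flags, Schubert polynomials, degeneracy loci, and determinantal
formulas,
\emph{Duke Math. J.} 65 (1992), 381--420.

\bibitem{GR}
V.~Gasharov and V.~Reiner,
Cohomology of smooth Schubert varieties in partial flag manifolds,
\emph{J. London Math. Soc. (2)} 66 (2002), 550--562.

\bibitem{hultman}
A.~Hultman,
Inversion arrangements and Bruhat intervals,
\emph{J. Combin. Theory Ser. A} 118 (2011), 1897--1906;
arXiv:1010.0515.

\bibitem{HLSS}
A.~Hultman, S.~Linusson, J.~Shareshian and J.~Sj\"ostrand,
From Bruhat intervals to intersection lattices and a conjecture of
Postnikov,
\emph{J. Combin. Theory Ser. A} 116 (2009), 564--580;
arXiv:0710.1220.

\bibitem{sjostrand}
J.~Sj\"ostrand,
Bruhat intervals as rooks on skew Ferrers boards,
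\emph{J. Combin. Theory Ser. A} 114 (2007), 1182--1198;
arXiv:math/0601615.

\bibitem{woo}
A.~Woo,
Hultman elements for the hyperoctahedral groups,
\emph{Electron. J. Combin.} 25(2) (2018), Paper 2.41;
arXiv:1710.06490.

\end{thebibliography}

\end{document}
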